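\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The genus over global fields]{A local-global principle for the genus of a simple algebraic group, and weakly commensurable arithmetic groups in arbitrary characteristic}
\author{Claude}
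\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two absolutely almost simple simply connected groups of the same type over a global field have the same maximal tori if and only if a single Galois-equivariant isomorphism of their Dynkin diagrams matches their Tits indices at all places (Theorem A). So the collection of all maximal tori obeys a local-global principle, although an individual torus need not. This gives the exact size of the genus in types $A_n$, $D_{2n+1}$ and $E_6$. We also prove that in positive characteristic the trace fields of weakly commensurable Zariski-dense subgroups have the same perfect closure (Theorem B). Together these results complete the classification of $S$-arithmetic subgroups of absolutely almost simple groups up to weak commensurability, over global fields of every characteristic (Theorem C). As an application, we count the commensurability classes of arithmetic real and complex hyperbolic manifolds with a given rational length spectrum.
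\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

Let $G$ be an absolutely almost simple simply connected algebraic group over a global field $K$. The {\it genus} $\gen_K(G)$ is the set of $K$-isomorphism classes of those $K$-forms of $G$ whose maximal $K$-tori are, up to $K$-isomorphism, the same as those of $G$ (cf.\:\cite{CRR}, \cite{IR}). The first goal of this paper is to determine this set.

Let $\Delta(G)$ be the Dynkin diagram of $G$, with the $*$-action of the absolute Galois group of $K$. For a place $v$, let $\Delta_v(G) \subset \Delta(G)$ be the set of distinguished vertices in the Tits index of $G$ over $K_v$ (cf.\:\cite{Ti}). We say that $G$ and $G'$ have {\it the same local indices} if there is a Galois-equivariant isomorphism of Dynkin diagrams $\iota \colon \Delta(G) \to \Delta(G')$ such that
$$
\iota(\Delta_v(G)) = \Delta_v(G') \ \ \text{for all places} \ v \ \text{of} \ K.
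$$

\vskip2mm

\noindent {\bf Theorem A.} {\it Let $G$ and $G'$ be absolutely almost simple simply connected groups of the same type over a global field $K$ of arbitrary characteristic. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G$ and $G'$ have the same $K$-isomorphism classes of maximal $K$-tori;
\item[(ii)] $G$ and $G'$ have the same $K$-isogeny classes of maximal $K$-tori;
\item[(iii)] $G$ and $G'$ have the same local indices;
\item[(iv)] for every maximal $K$-torus $T$ of either group, there is a $K_{sep}$-isomorphism onto the other group whose restriction to $T$ is defined over $K$.
\end{enumerate}}

\vskip2mm

For a nonarchimedean place $v$, let $d_v$ be the order of the Tits class of $G$ over $K_v$ (the element $t_v$ of \S\ref{S:L}), and let $r$ be the number of $v$ with $d_v > 2$. If $r = 0$, which is automatic outside types $A_n$ ($n > 1$), $D_{2n+1}$ and $E_6$, the genus has one element. If $r > 0$, we obtain (Corollary \ref{C:count})
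\begin{equation}\label{E:count}
|\gen_K(G)| = \left\{\begin{array}{ll}
\frac12 \prod_v \varphi(d_v) & \text{in types} \ {}^2\!A_n, \ {}^2\!D_{2n+1}, \ {}^2\!E_6, \\[1mm]
2^{r-2} & \text{in type} \ {}^1\!D_{2n+1}, \\[1mm]
\frac13 \left(2^{r-1} + (-1)^r\right) & \text{in type} \ {}^1\!E_6,
\end{array}\right.
\end{equation}
where $\varphi$ is Euler's function.

For inner forms of type $A_n$, Theorem A is a classical consequence of the description of the Brauer group of $K$. Over number fields, Prasad and Rapinchuk proved that the genus is always finite, and that it is trivial outside types $A_n$, $D_{2n+1}$ and $E_6$ (\cite{PR1}, Theorem 7.5; type $D_{2n}$ was settled in \cite{PR2} and by Garibaldi \cite{Ga}). Our proof of (ii) $\Rightarrow$ (iii) follows their method. In the three excluded types they constructed nonisomorphic groups with the same tori, and they gave conditions under which locally isomorphic groups have the same tori (\cite{PR1}, \S 9, and \cite{PR3}, \S 6). As far as we know, no necessary and sufficient condition was available beyond inner type $A_n$.

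The new implication is (iii) $\Rightarrow$ (iv). The difficulty is that a torus which embeds into $G'$ over every completion need not embed over $K$; see \cite{PR2}, Examples 4.6 and 7.5, and, for the obstruction, \cite{Lee} and \cite{BLP}. We show that this obstruction always vanishes when the torus comes from a group with the same local indices as $G'$. By duality, this reduces to a statement about finite groups of affine transformations each of whose elements fixes a point of the weight lattice (Proposition \ref{P:key}).

\vskip1mm

Our second goal concerns weak commensurability, a relation introduced in \cite{PR1}. Let $\Omega$ be an algebraically closed field. For a semi-simple element $\gamma$ of an almost simple group over $\Omega$, let
$$
\Lambda(\gamma) \subset \Omega^{\times} \otimes_{\Z} \Q
$$
be the $\Q$-subspace spanned by the eigenvalues of $\Ad \gamma$. Subgroups $\Gamma_1$ and $\Gamma_2$ of two such groups are {\it weakly commensurable} if for every semi-simple element $\gamma$ of infinite order in either subgroup, the other contains a semi-simple element $\gamma'$ with $\Lambda(\gamma) \cap \Lambda(\gamma') \neq 0$. (This agrees with the definition in \cite{PR1}, since the character values of a suitable power of $\gamma$ form a torsion-free group.)

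In characteristic zero, finitely generated weakly commensurable Zariski-dense subgroups have the same {\it trace field} (\cite{PR1}, Theorem 2). This is the field $K_{\Gamma}$ generated by the traces $\Tr \Ad \gamma$ for $\gamma \in \Gamma$. The statement fails in characteristic $p$, as the groups $\mathrm{SL}_3(\F_p[t])$ and $\mathrm{SL}_3(\F_p[t^p])$ show. Inseparability turns out to be the only source of failure.

\vskip2mm

\noindent {\bf Theorem B.} {\it For $i = 1, 2$, let $G_i$ be an absolutely almost simple group over a finitely generated field $E$ of characteristic $p > 0$, and let $\Gamma_i \subset G_i(E)$ be a Zariski-dense subgroup. If $\Gamma_1$ and $\Gamma_2$ are weakly commensurable, then
\begin{enumerate}
\item[(a)] $G_1$ and $G_2$ are of the same type, or of types $B_n$ and $C_n$;
\item[(b)] $K_{\Gamma_1}$ and $K_{\Gamma_2}$ have the same perfect closure in $\overline{E}$.
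\end{enumerate}}

\vskip2mm

Now let $K \subset \Omega$ be a global field and $G$ an absolutely almost simple simply connected $K$-group. Let $S$ be a finite nonempty set of places which contains the archimedean ones, and contains no nonarchimedean place where $G$ is anisotropic. An $S$-arithmetic subgroup of $G(K)$ will be called {\it $(G, K, S)$-arithmetic}. Nothing is lost by taking $G$ simply connected, as weak commensurability is unaffected by central isogenies and by passage to commensurable subgroups. In characteristic $p$, the automorphisms $x \mapsto x^{p^m}$ ($m \in \Z$) of $\Omega$ carry an arithmetic group over $K$ to arithmetic groups over the fields $K^{p^m}$. We call these its {\it Frobenius twists}. Twisting does not change the spaces $\Lambda(\gamma)$.

\vskip2mm

\noindent {\bf Theorem C.} {\it For $i = 1, 2$, let $\Gamma_i$ be a Zariski-dense $(G_i, K_i, S_i)$-arithmetic group, where $K_i \subset \Omega$. Then $\Gamma_1$ and $\Gamma_2$ are weakly commensurable if and only if, after $\Gamma_2$ is replaced by a suitable Frobenius twist when the characteristic is positive, we have $K_1 = K_2$ and $S_1 = S_2$, and one of the following holds:
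\begin{enumerate}
\item[(a)] $G_1$ and $G_2$ are of the same type and have the same local indices;
\item[(b)] $G_1$ and $G_2$ are of types $B_n$ and $C_n$ in some order, $n \geqslant 3$, and at every place they are both split or both anisotropic. In positive characteristic this means that both groups are split.
\end{enumerate}}

\vskip2mm

In characteristic zero, the new part is the sufficiency of (a) in types $A_n$, $D_{2n+1}$ and $E_6$. The necessity there is due to the authors of \cite{PR1}, \cite{PR2}, \cite{Ga}, and case (b) is a theorem of Garibaldi and Rapinchuk \cite{GR}, which we quote. The paper \cite{GR} also compares the tori of groups of types $B_n$ and $C_n$ over function fields. In positive characteristic, Theorem C appears to be new in all types. It shows that for groups of the same type other than $A_n$ ($n > 1$), $D_{2n+1}$ and $E_6$, weakly commensurable $S$-arithmetic subgroups become commensurable after a Frobenius twist and an isomorphism of the ambient groups. A geometric consequence of the characteristic zero case is given in Corollary \ref{C:geom}.

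\vskip2mm

{\bf Notation.} For a field $k$, we write $k_{sep}$, $k^{\perf}$ and $\overline{k}$ for its separable, perfect and algebraic closures, and $\cG_k$ for $\Ga(k_{sep}/k)$. For each place $v$ of a global field $K$ we fix an embedding of $K_{sep}$ into $(K_v)_{sep}$. If a group $\Theta$ acts on an abelian group $M$, then $M^{\Theta}$ and $M_{\Theta}$ are the invariants and coinvariants, and $M_{\Theta, \tors}$ is the torsion subgroup of $M_{\Theta}$.

\section{Tits indices over local fields}\label{S:L}

Let $G$ be an absolutely almost simple simply connected group over a field $k$, let $T$ be a maximal $k$-torus, and let $\overline{T}$ be its image in the adjoint group $\overline{G}$. We denote by $\Phi$ the root system and by $W$ the Weyl group, and we set
$$
P = X(T), \quad Q = X(\overline{T}), \quad \cV = \cV(T) = P \otimes \Q,
$$
$$
Y = X_*(\overline{T}) = \Hom(Q , \Z), \quad C = Y/X_*(T).
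$$
There is a perfect pairing $\langle \, , \rangle \colon P/Q \times C \to \Q/\Z$. Since $W$ acts trivially on $P/Q$ and $C$, these Galois modules do not depend on $T$ and are unchanged by inner twisting.

A Galois orbit $O \subset \Delta = \Delta(G)$ is distinguished if and only if $G$ has a parabolic $k$-subgroup whose Levi factor has $\Delta \setminus O$ as its set of simple roots. The number of distinguished orbits is $\rk_k\, G$. For $\nu \in \cV$, write the dominant element of $W\nu$ as $\sum_{\delta \in \Delta} n_{\delta}\omega_{\delta}$, where the $\omega_{\delta}$ are the fundamental weights, and put $\supp \nu = \{\delta \mid n_{\delta} \neq 0\}$. The following fact is standard.

\begin{lemma}\label{L:supp}
If $\nu \in \cV$ is Galois-invariant, then $n_{\delta}$ is constant on Galois orbits, and $\supp \nu$ consists of distinguished vertices. If $T$ contains a maximal $k$-split torus, then for some invariant $\nu$ the set $\supp \nu$ contains all the distinguished vertices.
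\end{lemma}
\begin{proof}
The $*$-action preserves $W\nu$ and the dominant chamber, which gives the first claim. Identify $\cV$ with $X_*(T) \otimes \Q$ by an invariant scalar product. A positive multiple of $\nu$ is then a cocharacter defined over $k$. It determines a parabolic $k$-subgroup whose Levi factor has simple roots $\Delta \setminus \supp \nu$. For a general cocharacter of a maximal $k$-split torus, this parabolic $k$-subgroup is minimal.
\end{proof}

We will use three facts about the Galois cohomology of a connected reductive group $H$. Here $\pi_1(H)$ is the quotient of the cocharacter lattice by the coroot lattice; thus $\pi_1(\overline{T}) = Y$ and $\pi_1(\overline{G}) = C$.

\begin{enumerate}
\item[(H1)] Over a local field $k$ there is a map $\kappa \colon H^1(k , H) \to \pi_1(H)_{\cG_k , \tors}$, functorial in $H$, which is bijective if $k$ is nonarchimedean. The twisting bijection $H^1(k , {}_{\xi}H) \to H^1(k , H)$ shifts $\kappa$ by $\kappa(\xi)$.
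\item[(H2)] Over a global field $K$, a family of classes $\xi_v \in H^1(K_v , H)$, almost all trivial, comes from $H^1(K , H)$ if and only if $\sum_v \kappa(\xi_v) = 0$ in $\pi_1(H)_{\cG_K}$.
\item[(H3)] If $H$ is absolutely simple and adjoint, then the map $H^1(K , H) \to \prod_v H^1(K_v , H)$ is injective.
\end{enumerate}

In characteristic zero, see \cite{Ko}, \S\S 1--2, and \cite{PlR}, Theorem 6.22. Positive characteristic is covered by \cite{BK}. Indeed, let $K$ be a function field, let $M = \pi_1(H)$, and let $L/K$ be a finite Galois extension splitting $M$, with group $\Theta$ and set of places $V^L$. By \cite{BK}, \S 1.5, we have $H^1(K , H) = (M[V^L]_0)_{\Theta , \tors}$, where $M[V^L]_0$ is the kernel of the sum map $M[V^L] \to M$. The homology sequence gives (H2). It also identifies the kernel of localization with the cokernel of $\bigoplus_v H_1(\Theta_v , M) \to H_1(\Theta , M)$, where the $\Theta_v$ are the decomposition groups. In (H3) we can take $\Theta \subset S_3$. Then all Sylow subgroups of $\Theta$ are cyclic, hence are decomposition groups, and this cokernel vanishes.

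Let $G^*$ be the quasi-split adjoint $k$-group with diagram $\Delta$. The diagram of the twist of $G^*$ by a class $\xi \in H^1(k , G^*)$ is canonically identified with $\Delta$, so we can speak of the distinguished vertices of $\xi$.

\begin{prop}\label{P:finite}
Let $k$ be a nonarchimedean local field, let $\xi, \xi' \in H^1(k , G^*)$, and set $t = \kappa(\xi)$ and $t' = \kappa(\xi')$.
\begin{enumerate}
\item[(1)] The classes $\xi$ and $\xi'$ have the same distinguished vertices if and only if $t$ and $t'$ generate the same subgroup of $C_{\cG_k}$.
\item[(2)] If $\overline{G}$ is the twist of $G^*$ by $\xi$ and $T$ is any maximal $k$-torus of $G$, then $\langle \lambda , t \rangle = 0$ for all $\lambda \in X(T)^{\cG_k}$.
\end{enumerate}
\end{prop}
\begin{proof}
For a Galois orbit $O \subset \Delta$, put $\omega_O = \sum_{\delta \in O} \omega_{\delta}$. We claim that
\begin{equation}\label{E:dist}
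O \ \text{is distinguished for} \ \xi \ \Longleftrightarrow \ \langle \omega_O , t \rangle = 0.
\end{equation}
Let $M$ be the standard Levi subgroup of $G^*$ with simple roots $\Delta \setminus O$. The orbit $O$ is distinguished exactly when $\xi$ comes from the corresponding parabolic subgroup, or equivalently from $H^1(k , M)$. By (H1), this means that $t$ lifts to a torsion element of $\pi_1(M)_{\cG_k}$. The kernel of $\pi_1(M) \to C$ is free on the simple coroots indexed by $O$. Hence the kernel of $\pi_1(M)_{\cG_k} \to C_{\cG_k}$ is generated by their common image $c$. The weight $\omega_O$ defines a homomorphism $\pi_1(M)_{\cG_k} \to \Q$ sending $c$ to $1$, and its kernel is the torsion subgroup. So $t$ has a torsion lift if and only if $\omega_O$ takes an integral value on some lift. This proves (\ref{E:dist}).

The ``if'' part of (1) follows. A nontrivial character of $C_{\cG_k}$ is a nonzero Galois-invariant class in $P/Q$. Such a class contains a unique minuscule fundamental weight, which is therefore $*$-invariant, and so equals $\omega_O$ for a one-point orbit $O$. Thus the distinguished vertices determine the annihilator of $t$, and hence the subgroup generated by $t$. This proves (1).

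In (2), Lemma \ref{L:supp} shows that $\lambda$ is $W$-conjugate, hence congruent modulo $Q$, to an integral combination of the $\omega_O$ with $O$ distinguished. Now apply (\ref{E:dist}).
\end{proof}

\begin{prop}\label{P:real}
Two classes in $H^1(\R , G^*)$ with the same distinguished vertices are equal.
\end{prop}
\begin{proof}
Let $M$ be the standard Levi subgroup whose simple roots are the undistinguished vertices. Both classes lift to $H^1(\R , M)$, and both lifts twist the adjoint group $\overline{M}$ into an anisotropic group. The center of $M$ is a quasi-trivial torus, so $H^1(\R , M) \to H^1(\R , \overline{M})$ is injective. It remains to see that at most one class in $H^1(\R , \overline{M})$ gives an anisotropic twist $U$. Every class in $H^1(\R , U)$ is represented by some $u \in U(\R)$ with $u^2 = 1$ (\cite{Se}, Ch.\:III, 4.5). Conjugation by $u$ is a Cartan involution of the twist ${}_uU$. As $U$ is adjoint, this twist is anisotropic only for $u = 1$.
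\end{proof}

When $G$ is defined over a global field $K$, we write $\overline{G}$ as the twist of $G^*$ by a class $\xi \in H^1(K , G^*)$, and for nonarchimedean $v$ we set $t_v = \kappa(\xi_v)$. The number $d_v$ of the introduction is the order of $t_v$.

\section{On finite groups of affine transformations of the weight lattice}\label{S:K}

In this section, $\Phi$ is a reduced irreducible root system in a $\Q$-vector space $\cV$, with root lattice $Q$, weight lattice $P$ and Weyl group $W$. The group $Q \rtimes \Aut(\Phi)$ acts on $\cV$ by affine transformations, which we write as $y \mapsto \theta \cdot y$. It preserves $P$, and acts on $P/Q$ through its linear parts. For a subgroup $D$, the symbol $P^D$ will always mean the set of weights fixed by the {\it linear parts} of the elements of $D$.

\begin{prop}\label{P:key}
Let $\Theta$ be a finite subgroup of $Q \rtimes \Aut(\Phi)$ every element of which fixes a point of $P$. Then there exists $j \in P$, with $\Theta$-invariant class in $P/Q$, such that whenever a subgroup $D \subset \Theta$ fixes a point $\lambda \in P$, we have
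\begin{equation}\label{E:key}
2(\lambda - j) \in P^D + Q.
\end{equation}
\end{prop}
\begin{proof}
If $2P \subset Q$, we take $j = 0$. So we may assume that $\Phi$ is of type $A_n$ ($n > 1$), $E_6$, or $D_n$ with $n \geqslant 5$ odd. Then $\Aut(\Phi) = W \times \{\pm 1\}$. The subgroup $\Theta^+ = \Theta \cap (Q \rtimes W)$ has index at most two and acts trivially on $P/Q$, and the remaining elements of $\Theta$ act on $P/Q$ by $-1$.

\vskip1mm

{\it Types $A_n$ and $E_6$.} Let $R = \Z$ in type $A_n$ and $R = \Z[1/2]$ in type $E_6$. Set $P_R = P \otimes R$ and $Q_R = Q \otimes R$. Then $P_R/Q_R = P/Q$, and $P_R^D$ has the same image in this group as $P^D$.

We first show that $\Theta^+$ fixes a point $y \in P_R$. A finite subgroup of the affine Weyl group $Q \rtimes W$ has a fixed point, and therefore fixes a vertex of some alcove (\cite{Bou}, Ch.\:V, \S 3.3). Up to the action of $Q \rtimes W$, these vertices are $0$ and the points $\omega_{\delta}/m_{\delta}$, where the $m_{\delta}$ are the coefficients of the highest root. They all lie in $P_R$, except for the vertex $y_0$ attached to the central node of the extended diagram of $E_6$, where $m_{\delta} = 3$.

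Suppose then that $\Theta^+$ fixes $y_0$. The stabilizer of $y_0$ is $S_3 \times S_3 \times S_3$, with one factor for each arm of the extended diagram. Let $U = \Theta^+ \cap (\Z/3\Z)^3$. An element of $U$ with three nontrivial components would have $y_0 \notin P$ as its only fixed point, contrary to the hypothesis. So $U$ is the union of the kernels of its three projections. A vector space over $\F_3$ is not the union of three proper subspaces, so one of the projections is trivial on $U$. Thus $U$ lies in the group generated by the reflections of two arms. This group fixes the vertex attached to the end node of the third arm, which belongs to $P$. Since $[\Theta^+ : U]$ is a power of $2$, the barycenter $y$ of the $\Theta^+$-orbit of that vertex lies in $P_R$, as required.

If $\Theta = \Theta^+$, then $\lambda - y \in P_R^D$, and we take for $j$ any weight congruent to $y$ modulo $Q_R$. Otherwise, pick $\theta \in \Theta \setminus \Theta^+$ and set $y' = \theta \cdot y$. Then $y + y' \in Q_R$, and the midpoint $(y + y')/2$ is fixed by $\Theta$. Hence $2\lambda - (y + y') \in P_R^D$, and (\ref{E:key}) holds with $j = 0$.

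\vskip1mm

{\it Type $D_n$, $n$ odd.} Here $\cV = \Q^n$, the lattice $Q$ consists of the integral vectors with even coordinate sum, $P = \Z^n \cup (\frac12 + \Z)^n$, and $\Aut(\Phi)$ is the group of signed permutations. As $n$ is odd, $\Theta$ has an orbit $I \subset \{1, \ldots , n\}$ of odd cardinality. Fix $i \in I$ and let $H \subset \Theta$ be its stabilizer.

The finite group $H$ acts on the $i$-th coordinate by maps $s \mapsto \pm s + m$ with $m \in \Z$. So it acts either trivially or through a single reflection, and it fixes some $a \in \frac12\Z$. If the action is trivial we take $a = 0$. The group $\Theta$ acts on $\Q^I$ compatibly with the projection $y \mapsto y_I$ from $\Q^n$. Since $H$ fixes $a$, there is a unique $\Theta$-fixed point $z \in \Q^I$ with $z_i = a$, and all its coordinates lie in $a + \Z$. Set
$$
j = (a, \ldots , a) \in P.
$$

Let $D$ fix $\lambda \in P$. If $\lambda - j \in \Z^n$, then $2(\lambda - j) \in Q$. If not, all the coordinates of $2(\lambda - j)$ and of $2(\lambda_I - z)$ are odd integers. Extended by zeros, the second vector lies in $P^D$. Both vectors have odd coordinate sum, because $n$ and $|I|$ are odd. So they are congruent modulo $Q$, which proves (\ref{E:key}).

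It remains to check that the class of $j$ is $\Theta$-invariant. This is clear if $a \in \Z$ or if $\Theta = \Theta^+$. Suppose that neither holds. The kernel of the action of $H$ on the $i$-th coordinate is then a proper subgroup of $H$. So is $H \cap \Theta^+$, because $[\Theta : H]$ is odd. Pick $\theta \in H$ outside both subgroups, and a point $\mu \in P$ fixed by $\theta$. Since $\theta$ acts on $P/Q$ by $-1$, we have $2\mu \in Q$, which forces $\mu \in \Z^n$. But $\theta$ acts on the $i$-th coordinate as the reflection about $a$, so $\mu_i = a \notin \Z$. This contradiction completes the proof.
\end{proof}

\section{Groups with the same local indices have the same maximal tori}\label{S:T}

In this section we prove the implication (iii) $\Rightarrow$ (iv) of Theorem A.

\begin{thm}\label{T:transfer}
Let $G$ and $G'$ be absolutely almost simple simply connected groups over a global field $K$ with the same local indices, and let $T$ be a maximal $K$-torus of $G$. Then there is a $K_{sep}$-isomorphism $G \to G'$ whose restriction to $T$ is defined over $K$.
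\end{thm}
\begin{proof}
Identify the two Dynkin diagrams by $\iota$. Then $\overline{G}$ and $\overline{G'}$ are the twists of the same group $G^*$ by classes $\xi , \xi' \in H^1(K , G^*)$ which have the same distinguished vertices at every place. Let $\zeta \in H^1(K , \overline{G})$ correspond to $\xi'$ under the twisting bijection, so that $G' \simeq {}_{\zeta}G$. It suffices to show that $\zeta$ comes from $H^1(K , \overline{T})$, since twisting by a cocycle with values in $\overline{T}$ does not change $T$.

By Proposition \ref{P:real}, $\zeta_v$ is trivial for archimedean $v$. For nonarchimedean $v$, set $u_v = \kappa(\zeta_v) = t'_v - t_v$, where $t'_v = \kappa(\xi'_v)$. By Proposition \ref{P:finite}(1), $t'_v = n_vt_v$ with $n_v$ prime to $d_v$. Replacing $n_v$ by $n_v + d_v$ if necessary, we can assume that $n_v$ is odd. Together with (H2), this gives
\begin{equation}\label{E:u}
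u_v = 2m_vt_v \ \ \text{with} \ \ m_v \in \Z, \qquad \sum_v u_v = 0 \ \ \text{in} \ \ C_{\cG_K}.
\end{equation}

Let $\Theta \subset \Aut(\Phi)$ be the Galois group of the splitting field of $T$, and let $\Theta_v$ be the decomposition group at $v$. By Tchebotarev's Density Theorem, there is a finite set $\Sigma$ of nonarchimedean places, containing those where $u_v \neq 0$, such that every element of $\Theta$ is conjugate into $\Theta_v$ for some $v \in \Sigma$. Consider the homomorphism of finite abelian groups
$$
\rho \colon \bigoplus_{v \in \Sigma} Y_{\Theta_v , \tors} \longrightarrow \Big( \bigoplus_{v \in \Sigma} C_{\Theta_v} \Big) \oplus Y_{\Theta , \tors},
$$
whose first component is induced by $Y \to C$ and whose second component is the sum of the natural maps.

\begin{lemma}\label{L:rho}
The element $((u_v) , 0)$ lies in the image of $\rho$.
\end{lemma}
\begin{proof}
We show that it is killed by every character that kills the image. A character of $Y_{\Theta , \tors}$ with values in $\Q/\Z$ extends to $Y_{\Theta}$. It is therefore given by a vector $x \in \cV = \Hom(Y , \Q)$ such that $x - \theta x \in Q$ for all $\theta \in \Theta$. A character of $C_{\Theta_v}$ is given by a weight whose class in $P/Q$ is $\Theta_v$-invariant. So a character $\chi$ of the target of $\rho$ can be written as
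$$
\chi((c_v) , y) = \sum_{v \in \Sigma} \langle \lambda_v , c_v \rangle - \langle x , y \rangle, \qquad \lambda_v \in P.
$$
Suppose that $\chi \circ \rho = 0$. Then the character of $Y_{\Theta_v}$ defined by $x - \lambda_v$ vanishes on the torsion subgroup, and so lifts to a homomorphism $Y_{\Theta_v} \to \Q$. In other words, $x - \lambda_v \in \cV^{\Theta_v} + Q$. Changing $\lambda_v$ by an element of $Q$ does not affect $\chi$, so we may assume that
\begin{equation}\label{E:fix}
x - \lambda_v \in \cV^{\Theta_v} \ \ \text{for all} \ \ v \in \Sigma.
\end{equation}

Now let $\Theta$ act on $\cV$ by
$$
\theta \cdot y = x + \theta(y - x) = \theta y + (x - \theta x).
$$
This realizes $\Theta$ as a subgroup of $Q \rtimes \Aut(\Phi)$, and (\ref{E:fix}) says that $\Theta_v$ fixes $\lambda_v$. By the choice of $\Sigma$, every element of $\Theta$ fixes a point of $P$. Let $j$ be given by Proposition \ref{P:key}. Then $2(\lambda_v - j) \in P^{\Theta_v} + Q$, so Proposition \ref{P:finite}(2) and (\ref{E:u}) yield
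$$
\langle \lambda_v - j , u_v \rangle = m_v \langle 2(\lambda_v - j) , t_v \rangle = 0.
$$
Since the class of $j$ is $\Theta$-invariant, we conclude from (\ref{E:u}) that
$$
\chi((u_v) , 0) = \sum_v \langle \lambda_v , u_v \rangle = \Big\langle j , \sum_v u_v \Big\rangle = 0,
$$
as required.
\end{proof}

We can now finish the proof of Theorem \ref{T:transfer}. By (H1), a preimage of $((u_v) , 0)$ under $\rho$ is a family of classes $\eta_v \in H^1(K_v , \overline{T})$, $v \in \Sigma$, such that $\eta_v$ maps to $\zeta_v$ and $\sum_v \kappa(\eta_v) = 0$ in $Y_{\Theta}$. Let $\eta_v$ be trivial for $v \notin \Sigma$. By (H2), the family $(\eta_v)$ comes from some $\eta \in H^1(K , \overline{T})$. The image of $\eta$ in $H^1(K , \overline{G})$ agrees with $\zeta$ at every place, and so equals $\zeta$ by (H3).
\end{proof}

\noindent {\bf Remark 4.3.} Dualizing such a lifting problem to Galois-invariant points of the dual torus, like the class of $x$ above, is a standard device in the theory of endoscopy (cf.\:\cite{Ko}). The additional ingredients here are the factor $2$ in (\ref{E:u}) and Proposition \ref{P:key}.

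\section{Generic tori and the size of the genus}\label{S:G}

A maximal $k$-torus $T$ of $G$ is {\it generic over $k$} if the image of $\cG_k$ in $\Aut(\Phi)$ contains $W$. In this case $\cV(T)$ is an irreducible Galois module and $T$ is anisotropic. The next two lemmas are versions of results in \cite{PR1}, \S\S 3--4. We include the arguments since we need them in all characteristics.

\begin{lemma}\label{L:gen}
Let $K$ be a global field and $L/K$ a finite Galois extension over which $G$ is an inner form. Suppose we are given maximal $K_v$-tori $T_v$ of $G$ for finitely many places $v$. Then there is a maximal $K$-torus which is generic over $L$ and is $G(K_v)$-conjugate to each $T_v$.
\end{lemma}
\begin{proof}
For each conjugacy class of $W$, choose a new place $v$ which splits completely in $L$ and at which $G$ splits, and an unramified torus $T_v$ with Frobenius in that class. The variety of maximal tori is smooth and $K$-rational (\cite{SGA}, Exp.\:XIV, 6.1), and the $G(K_v)$-orbits on its $K_v$-points are open. So weak approximation gives a $K$-torus conjugate to all the $T_v$. The image of $\cG_L$ in $W$ meets every conjugacy class, and hence is all of $W$.
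\end{proof}

\begin{lemma}\label{L:isog}
For $i = 1, 2$, let $G_i$ be an absolutely almost simple $k$-group of inner type, with maximal $k$-torus $T_i$, root system $\Phi_i$ and Weyl group $W_i$. Assume that $T_1$ is generic and that $f \colon \cV(T_1) \to \cV(T_2)$ is a nonzero Galois-equivariant linear map. Then $|W_1| \leqslant |W_2|$. If equality holds, then:
\begin{enumerate}
\item[(1)] $T_2$ is generic, $f$ is bijective, and $f$ takes the $W_1$-orbits in $\Phi_1$ to rational multiples of the $W_2$-orbits in $\Phi_2$;
\item[(2)] $f$ induces an isomorphism $\iota$ of the Coxeter graphs with $\supp f(\nu) = \iota(\supp \nu)$ for all $\nu$. In particular, $G_1$ and $G_2$ are of the same type, or of types $B_n$ and $C_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By irreducibility $f$ is injective, so the image of $\cG_k$ in $W_2$ maps onto $W_1$. If $|W_1| = |W_2|$, this image is $W_2$. Then $\cV(T_2)$ is irreducible, $f$ is bijective, and $fW_1f^{-1} = W_2$. So $f$ matches the reflections of the two groups, and hence their root lines and their Weyl chambers. Both assertions follow.
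\end{proof}

Let now $G_1$ and $G_2$ be absolutely almost simple groups over a global field $K$. Fix a finite Galois extension $L/K$ over which both are inner forms, and let $\Sigma_0$ be the finite set of places where at least one of them is not quasi-split. We call a maximal $K$-torus of $G_i$ a {\it test torus} if it is generic over $L$ and contains a maximal $K_v$-split torus of $G_i$ for every $v \in \Sigma_0$. Test tori exist by Lemma \ref{L:gen}.

\begin{prop}\label{P:test}
Suppose that each of $G_1$, $G_2$ has a test torus $T$ such that $\cV(T)$ embeds, as a $\cG_K$-module, into $\cV(T')$ for some maximal $K$-torus $T'$ of the other group. Then either $G_1$ and $G_2$ are of the same type and have the same local indices, or they are of types $B_n$ and $C_n$, $n \geqslant 3$, and have the same $K_v$-rank for all $v$.
\end{prop}
\begin{proof}
Lemma \ref{L:isog}, applied over $L$ in both directions, gives $|W_1| = |W_2|$. Comparing $\cG_{K_v}$-invariants in both directions gives $\rk_{K_v}\, G_1 = \rk_{K_v}\, G_2$ for $v \in \Sigma_0$. If the types are $B_n$ and $C_n$, both groups are split outside $\Sigma_0$, and we are done. We are also done in types $B_2$, $F_4$ and $G_2$, where the index is determined by the rank (\cite{Ti}).

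In the remaining cases the types are equal, and the map $\iota$ obtained from the test torus of $G_1$ is an isomorphism of Dynkin diagrams. It is $\cG_K$-equivariant because $f$ is. For $v \in \Sigma_0$, Lemma \ref{L:supp} shows that $\iota(\Delta_v(G_1)) \subset \Delta_v(G_2)$. Both sets consist of the same number of $\cG_{K_v}$-orbits, so they are equal. For $v \notin \Sigma_0$, all vertices are distinguished for both groups.
\end{proof}

\noindent {\it Proof of Theorem A.} The implications (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) are obvious. Proposition \ref{P:test} gives (ii) $\Rightarrow$ (iii), and Theorem \ref{T:transfer} gives (iii) $\Rightarrow$ (iv). \hfill $\Box$

\begin{cor}\label{C:count}
If $d_v \leqslant 2$ for all nonarchimedean $v$, then $|\gen_K(G)| = 1$. Otherwise $|\gen_K(G)| = N/2$, where $N$ is the number of families $(t'_v)$, indexed by the nonarchimedean places, such that
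\begin{equation}\label{E:fam}
\Z t'_v = \Z t_v \ \ \text{for all} \ v, \qquad \sum_v (t'_v - t_v) = 0 \ \ \text{in} \ \ C_{\cG_K}.
\end{equation}
In particular, {\rm (\ref{E:count})} holds.
\end{cor}
\begin{proof}
Let $\mathscr{X} \subset H^1(K , G^*)$ be the set of classes having the same distinguished vertices as $\xi$ at every place. By Theorem A, twisting maps $\mathscr{X}$ onto $\gen_K(G)$. By Propositions \ref{P:finite}(1) and \ref{P:real}, together with (H1)--(H3), we have $|\mathscr{X}| = N$. If all $d_v \leqslant 2$, then $N = 1$.

Otherwise $G$ is of type $A_n$ ($n > 1$), $D_{2n+1}$ or $E_6$, and $\Aut(\Delta)$ is generated by the opposition involution. Two classes give isomorphic groups exactly when they lie in the same orbit of this involution. The involution preserves every Tits index, and hence preserves $\mathscr{X}$. It sends $(t'_v)$ to $(-t'_v)$, so it has no fixed points on $\mathscr{X}$. Thus $|\gen_K(G)| = N/2$.

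For outer forms, $C_{\cG_K} = C/2C$. The second condition in (\ref{E:fam}) then follows from the first, because $t'_v - t_v \in 2\Z t_v$. So $N = \prod_v \varphi(d_v)$. In type ${}^1\!D_{2n+1}$ we have $C = \Z/4\Z$, and (\ref{E:fam}) says that an even number of the $r$ elements $t_v$ of order four change sign. So $N = 2^{r-1}$. In type ${}^1\!E_6$ we have $C = \Z/3\Z$, and $\sum_v t_v = 0$ since $(-t_v)$ satisfies (\ref{E:fam}). So $N$ is the number of $r$-tuples of nonzero elements of $\Z/3\Z$ with sum zero, which is $(2^r + 2(-1)^r)/3$.
\end{proof}

\noindent {\bf Remark 5.5.} In types $A_n$, $D_{2n+1}$ and $E_6$, every Tits index is stable under $\Aut(\Delta)$. By Tchebotarev's Density Theorem, condition (iii) of Theorem A then just says that the indices are isomorphic at each place separately. In particular, locally isomorphic groups of these types always have the same maximal tori. In type $D_{2n}$ it is essential that one $\iota$ serves for all places (cf.\:\cite{PR2}, Theorem B).

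\section{Trace fields in positive characteristic}\label{S:P}

In this section we prove Theorem B. Let $E$ be a finitely generated field of characteristic $p > 0$ and $G$ an absolutely almost simple $E$-group. An element of $G(E)$ is {\it generic} if it is regular semi-simple and the maximal torus containing it is generic over $E$. We will use the following theorem of Prasad and Rapinchuk \cite{PR4}: {\it in a finitely generated Zariski-dense subgroup of $G(E)$, the generic elements form a nonempty subset which is open in the profinite topology.} In particular, this subset contains a coset of a subgroup of finite index.

Roots of unity of bounded degree over $E$ lie in a fixed finite field. So the elements of finite order in $G(E)$ have bounded order, and every Zariski-dense subset of $G(E)$ contains elements of infinite order. It follows that a Zariski-dense subgroup $\Gamma \subset G(E)$ is the union of its finitely generated Zariski-dense subgroups. Indeed, choose a finitely generated subgroup whose closure has the largest possible dimension. The identity component of that closure is nontrivial and is normalized by $\Gamma$, so it equals $G$. In particular, $\Gamma$ contains generic elements of infinite order.

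If $\gamma \in T(E)$ for a maximal $E$-torus $T$, evaluation of characters at $\gamma$ gives a Galois-equivariant surjection $e_{\gamma} \colon \cV(T) \to \Lambda(\gamma)$. If $T$ is generic and $\gamma$ has infinite order, then $e_{\gamma}$ is bijective and $\Lambda(\gamma)$ is irreducible. In that case, for a semi-simple element $\gamma'$ of any absolutely almost simple $E$-group, rational over $E$,
\begin{equation}\label{E:incl}
\Lambda(\gamma) \cap \Lambda(\gamma') \neq 0 \ \Longrightarrow \ \Lambda(\gamma) \subset \Lambda(\gamma').
\end{equation}
By complete reducibility, $\cV(T)$ then embeds into $\cV(T')$ for any maximal $E$-torus $T'$ containing $\gamma'$. The statements of this paragraph hold in characteristic zero as well.

\begin{lemma}\label{L:perm}
Let $\gamma$ be an element of infinite order of a subgroup $\Gamma \subset G(E)$, lying in a generic torus. Then every automorphism $\sigma$ of $\overline{E}$ over $K_{\Gamma}$ permutes the values $\alpha(\gamma)$, $\alpha \in \Phi$.
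\end{lemma}
\begin{proof}
Since $\sigma$ fixes $\Tr \Ad \gamma^m$, we have $\sum_{\alpha} \sigma(\alpha(\gamma))^m = \sum_{\alpha} \alpha(\gamma)^m$ for all $m \in \Z$. The $\alpha(\gamma)$ are pairwise distinct because $e_{\gamma}$ is injective. The claim now follows from the linear independence of distinct characters of $\Z$.
\end{proof}

\noindent {\it Proof of Theorem B.} We may assume that the groups $G_i$ are adjoint. After enlarging $E$, we may also assume that they are split, and so defined over $\F_p$.

(a) We argue as in \cite{PR1}. Applying (\ref{E:incl}) to a generic element of infinite order in each of the two subgroups, we obtain $|W_1| = |W_2|$ from Lemma \ref{L:isog}. Part (2) of that lemma then gives (a).

\vskip1mm

(b) The fixed field of $\Aut(\overline{E}/K_{\Gamma_1})$ is $K_{\Gamma_1}^{\perf}$. By symmetry, it is therefore enough to show that every $\sigma \in \Aut(\overline{E}/K_{\Gamma_1})$ fixes $\Tr \Ad \gamma$ for all $\gamma \in \Gamma_2$.

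First let $\gamma \in \Gamma_2$ be generic of infinite order, and choose a semi-simple $\gamma_1 \in \Gamma_1$ with $\Lambda(\gamma) \subset \Lambda(\gamma_1)$. By Lemma \ref{L:isog}, $\gamma_1$ lies in a generic torus, so that $\Lambda(\gamma) = \Lambda(\gamma_1) =: \Lambda$. Use $e_{\gamma_1}$ and $e_{\gamma}$ to view $\Phi_1$ and $\Phi_2$ as root systems in $\Lambda$. By Lemma \ref{L:perm}, $\sigma$ preserves $\Lambda$ and acts on it by an automorphism of $\Phi_1$. Such an automorphism preserves each Weyl group orbit in $\Phi_1$, since these orbits are distinguished by length. By Lemma \ref{L:isog}(1), the orbits in $\Phi_2$ are rational multiples of those in $\Phi_1$. So $\sigma$ preserves $\Phi_2$ as well. In other words, there is a permutation $\alpha \mapsto \alpha'$ of $\Phi_2$ such that
$$
\sigma(\alpha(\gamma)) = \zeta_{\alpha} \cdot \alpha'(\gamma),
$$
where the $\zeta_{\alpha}$ are roots of unity. They have degree at most $|W_2|^2$ over the finitely generated field $E \cdot \sigma(E)$. Hence $\zeta_{\alpha}^m = 1$ for an integer $m \geqslant 1$ that does not depend on $\gamma$. We choose $m$ divisible also by the orders of all the elements of finite order in $G_2(E)$. Then
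\begin{equation}\label{E:tr}
\Tr \Ad \sigma(\gamma)^m = \Tr \Ad \gamma^m \ \ \text{for every generic} \ \ \gamma \in \Gamma_2.
\end{equation}

Now let $\Gamma$ be a finitely generated Zariski-dense subgroup of $\Gamma_2$, and let $H$ be the Zariski closure of $\{(\gamma , \sigma(\gamma)) \mid \gamma \in \Gamma\}$ in $G_2(\overline{E}) \times G_2(\overline{E})$. The generic elements contain a coset of a subgroup of finite index in $\Gamma$. So by (\ref{E:tr}), some connected component of $H$ lies in the proper closed subset
$$
Z = \{ (g , g') \mid \Tr \Ad g^m = \Tr \Ad {g'}^m \}.
$$
Thus $H$ is a proper subgroup which projects onto both factors. Since $G_2(\overline{E})$ is an infinite simple group, both projections are bijective. Hence $H$ has no proper subgroups of finite index, so it is connected, and $H \subset Z$.

Every semi-simple element of $H$ lies in a torus of $H$, and is therefore an $m$-th power in $H$. Consequently $\Tr \Ad g = \Tr \Ad g'$ for all semi-simple $(g , g') \in H$, and then, by the Jordan decomposition, for all $(g , g') \in H$. So $\sigma$ fixes $\Tr \Ad \gamma$ for all $\gamma \in \Gamma$. As $\Gamma_2$ is the union of such subgroups $\Gamma$, the proof is complete. \hfill $\Box$

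\section{Classification of weakly commensurable $S$-arithmetic subgroups}\label{S:Ap}

For a torus $T$ over a global field $K$ and a finite set of places $S$ containing the archimedean ones, let $T(S)$ be the group of those $t \in T(K)$ all of whose character values are units outside $S$. If $T \subset G$ and $\Gamma$ is $(G, K, S)$-arithmetic, then $\Gamma \cap T(K)$ is a subgroup of finite index in $T(S)$. If $T$ is $K$-anisotropic, Dirichlet's unit theorem shows that $T(S)$ is finitely generated, with
\begin{equation}\label{E:Dir}
\mathrm{rank}\, T(S) = \sum_{v \in S} \rk_{K_v}\, T.
\end{equation}
If $\Gamma$ is Zariski-dense, then $G$ is isotropic at some $v \in S$, and any generic torus which is isotropic at $v$ contains elements of $\Gamma$ of infinite order.

\begin{lemma}\label{L:field}
If $K$ has characteristic $p > 0$ and $\Gamma$ is a Zariski-dense $(G, K, S)$-arithmetic group, then $K_{\Gamma}^{\perf} = K^{\perf}$.
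\end{lemma}
\begin{proof}
Let $\gamma \in \Gamma$ be an element of infinite order in a generic torus $T$. By Lemma \ref{L:perm}, the polynomial $f_{\gamma}(X) = \prod_{\alpha \in \Phi}(X - \alpha(\gamma))$ has coefficients in $K_0 := K \cap K_{\Gamma}^{\perf}$. Its roots are distinct, so its splitting field over $K$ is the splitting field of $T$. They are not roots of unity, so $K_{\Gamma}$ is infinite and $K/K_{\Gamma}$ is a finite extension.

Since $[K : K^{p^a}] = p^a$, the subfields over which $K$ is finite and purely inseparable are the fields $K^{p^a}$. So $K^{p^a}$ is a separable extension of $K_{\Gamma}$ for some $a$, and it follows that $K/K_0$ is separable.

Suppose that $K \neq K_0$. Choose a place $w$ of $K_0$ which splits completely in $K$, and two places $v_1, v_2 \notin S$ above it at which $G$ splits. By Lemma \ref{L:gen} we can take $T$ split at $v_1$, not split at $v_2$, and isotropic at some place in $S$. Then $f_{\gamma} \in K_0[X]$ splits over $K_{v_1}$ but not over $K_{v_2}$. This is impossible, as both fields are $K_0$-isomorphic to $(K_0)_w$.
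\end{proof}

\noindent {\it Proof of Theorem C.} In characteristic zero, the case of types $B_n$ and $C_n$ is Theorem 1.2 of \cite{GR}, and we exclude it from now on.

Suppose that $\Gamma_1$ and $\Gamma_2$ are weakly commensurable. In characteristic zero, $K_1 = K_2$ by \cite{PR1}, Theorem 3. In characteristic $p$, Theorem B for $E = K_1K_2$ and Lemma \ref{L:field} give $K_1^{\perf} = K_2^{\perf}$. So $K_1$ is a finite purely inseparable extension of $K_2^{p^b}$ for some $b$, whence $K_2^{p^b} = K_1^{p^a}$ for some $a$. After a Frobenius twist, we may thus assume in all cases that $K_1 = K_2 =: K$.

Let $v \in S_1$ be nonarchimedean. Take a generic torus $T \subset G_1$ which is isotropic at $v$. By (\ref{E:Dir}), there is $\gamma_1 \in \Gamma_1 \cap T(K)$ such that some eigenvalue of $\Ad \gamma_1$ is not a unit at some place above $v$. By (\ref{E:incl}), $\Lambda(\gamma_1) \subset \Lambda(\gamma_2)$ for some $\gamma_2 \in \Gamma_2$. Then $\Ad \gamma_2$ also has such an eigenvalue, so $v \in S_2$. By symmetry, $S_1 = S_2 =: S$.

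Next, choose in each group a test torus which is isotropic at some place in $S$. It contains an element of infinite order of the corresponding $\Gamma_i$. So (\ref{E:incl}) shows that the hypothesis of Proposition \ref{P:test} is satisfied. If the types are equal, we obtain (a). Otherwise $K$ is a function field, the types are $B_n$ and $C_n$ with $n \geqslant 3$, and the local ranks agree. By (\ref{E:dist}), a nonsplit group over $K_v$ has rank $n - 1$ in type $B_n$, and rank $[n/2] < n - 1$ in type $C_n$. So both groups split at every place, and by (H3) they split over $K$. This is (b).

Conversely, suppose that $K_1 = K_2 = K$, that $S_1 = S_2 = S$, and that (a) or (b) holds. Then $G_1$ and $G_2$ have the same $K$-isogeny classes of maximal $K$-tori. In case (a) this is Theorem A. In case (b) both groups are split, and they have the same Weyl group $W$ acting on the same rational vector space. The claim then holds because, in a split group, every continuous homomorphism $\cG_K \to W$ is realized by a maximal $K$-torus (\cite{Gi}, \cite{Rag}).

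Now let $\gamma_1 \in \Gamma_1$ be semi-simple of infinite order. Choose a maximal $K$-torus $T_1$ containing it, and a $K$-isogeny $\pi$ of $T_1$ onto a maximal torus $T_2$ of $G_2$. Then $\pi(\gamma_1) \in T_2(S)$, so some positive power $\gamma_2$ of $\pi(\gamma_1)$ lies in $\Gamma_2$, and $\Lambda(\gamma_2) = \Lambda(\gamma_1)$. By symmetry, $\Gamma_1$ and $\Gamma_2$ are weakly commensurable. \hfill $\Box$

\vskip2mm

We end with a geometric consequence. Let $X$ be the symmetric space of a noncompact absolutely almost simple simply connected real group $H$. Let $K \subset \R$ be a totally real number field, and let $G$ be a $K$-form of $H$ which is anisotropic at the other real places. A quotient $M$ of $X$ by a torsion-free lattice commensurable with $G(\mathcal{O}_K)$ will be called an {\it arithmetic $X$-manifold with data $(K , G)$}. Two such manifolds have a common finite cover if and only if their fields coincide and their groups are $K$-isomorphic (\cite{PR1}, Proposition 2.5). Let $L(M)$ denote the set of lengths of closed geodesics of $M$.

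\begin{cor}\label{C:geom}
Let $M$ and $M'$ be arithmetic $X$-manifolds with data $(K , G)$ and $(K' , G')$. If $K = K'$ and the groups $G$, $G'$ have the same local indices, then $\Q \cdot L(M) = \Q \cdot L(M')$. If $X$ has rank one, the converse holds, and the arithmetic $X$-manifolds $M'$ with $\Q \cdot L(M') = \Q \cdot L(M)$ form exactly $|\gen_K(G)|$ commensurability classes.
\end{cor}
\begin{proof}
With the metric suitably normalized, $\Q \cdot L(M)$ is the set of rational multiples of the numbers
$$
\ell(\gamma) = \Big( \sum_{\alpha \in \Phi} (\log |\alpha(\gamma)|)^2 \Big)^{1/2},
$$
where $\gamma$ runs through the semi-simple elements of infinite order in $G(\mathcal{O}_K)$ (\cite{PR1}, \S 8). If the local indices are the same, Theorem A(iv) gives an isomorphism $G \to G'$ over $\overline{K}$ which carries a power of $\gamma$ into $G'(\mathcal{O}_K)$. It preserves the eigenvalues in the adjoint representation, so the first assertion follows by symmetry.

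In rank one, $\ell(\gamma)$ is a fixed multiple of $\log(\mu\overline{\mu})$, where $\mu$ is an eigenvalue of $\Ad \gamma$ of largest absolute value. As $\overline{\mu}$ is an eigenvalue too, $\mu\overline{\mu}$ defines a nonzero element of $\Lambda(\gamma)$. So $\Q \cdot L(M) = \Q \cdot L(M')$ implies weak commensurability, and Theorem C applies. Finally, by Proposition \ref{P:real} every group in $\gen_K(G)$ is isomorphic to $G$ at all real places, and therefore yields arithmetic $X$-manifolds.
\end{proof}

For example, let $M$ be an arithmetic real hyperbolic manifold of dimension $4n + 1 \geqslant 5$ with $r > 0$. Then the number of commensurability classes is $2^{r-1}$ if $G$ is an outer form, and $2^{r-2}$ if it is an inner form. For an arithmetic complex hyperbolic manifold of complex dimension at least two with $r > 0$, the number is $\frac12\prod_v \varphi(d_v)$.

\end{document}
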